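\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amssymb, fullpage, microtype}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{clm}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\tc}{\operatorname{tc}}
\newcommand*{\floor}[1]{\lfloor#1\rfloor}
\newcommand*{\abs}[1]{\lvert#1\rvert}

\title{Large tight components in $3$-graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Georgakopoulos, Haslegrave and Montgomery gave upper and lower bounds on the
number of vertices that a tight component of a $3$-graph can be forced to meet
by a given minimum codegree. We give a short, self-contained proof of their
theorem, with the same bounds throughout. The lower bounds come from two
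elementary lemmas: one counts edges over a projective plane found among the
vertices of the $3$-graph, and the other takes two steps along a tight walk.
\end{abstract}

\section{Introduction}\label{sec:intro}
This note concerns the size of the largest tight component in a $3$-uniform
hypergraph, or \emph{$3$-graph}, of given minimum codegree.

A \emph{tight walk} in a $3$-graph $\HH$ is a sequence of edges, each sharing two
vertices with the next. Being joined by a tight walk is an equivalence relation
on the edges, and its classes are the \emph{tight components}. We write
$\tc(\HH)$ for the largest number of vertices met by one tight component. The
\emph{codegree} of a pair of vertices is the number of edges containing it, and
$\delta_2(\HH)$ denotes the minimum codegree.

Mycroft (see \cite[Corollary~7]{GHM}) observed that an $n$-vertex $3$-graph with
$\delta_2(\HH)\geq\floor{n/3}$ has a \emph{spanning} tight component, that is,
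one meeting every vertex. Asymptotically the same condition forces a spanning
triangulation of any fixed surface \cite{GHMN}. The threshold for a spanning
tight component has since been found for $4$-graphs by Di Braccio, Hearn, Lada,
Neve and Zhang \cite{DHLNZ}, and asymptotically for the minimum vertex degree in
$3$-graphs by Allsop, Lamaison, Lang and Rathke \cite{ALLR}. To describe what
happens at smaller codegrees, Georgakopoulos, Haslegrave and Montgomery
\cite{GHM} introduced the following function.

\begin{definition}\label{function}
For $x\in[0,1]$, let $f_3(x)$ be the largest $y\in[0,1]$ such that $n$-vertex
$3$-graphs $\HH$ with $\delta_2(\HH)\geq xn-O(1)$ always satisfy
$\tc(\HH)\geq(y-o(1))n$.
\end{definition}

The error term in the conclusion is implicit in \cite{GHM}; both there and here,
the proofs lose only $O(1)$ vertices. Clearly $f_3$ is non-decreasing. Our aim is
to reprove the main result of \cite{GHM}.

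\begin{thm}[Georgakopoulos, Haslegrave and Montgomery \cite{GHM}]\label{main}
List as $r_0<r_1<\cdots$ the integers $r$ for which $r-2$ is $0$, $1$ or a prime
power, and put $q_i=\frac{r_i-3+\frac2{r_i-1}}{r_i^2-3r_i+3}$. If $i\geq0$ and
$q_{i+1}<x\leq q_i$, then
\[f_3(x)\leq\frac{r_i-1}{r_i^2-3r_i+3}\,.\]
In the other direction, with $r$ denoting an integer,
\[f_3(x)\geq\begin{cases}
1&\quad\text{if }x>\frac13\,;\\[2pt]
\frac23&\quad\text{if }\frac8{27}\leq x\leq\frac13\,;\\[2pt]
9x-2&\quad\text{if }\frac5{18}\leq x\leq\frac8{27}\,;\\[2pt]
\frac1{r-1}&\quad\text{if }r\geq3\text{ and }
  \frac1{r+1}\leq x\leq\frac{3r-4}{(3r-3)r}\,;\\[2pt]
\frac{3rx-2}{r-2}&\quad\text{if }r\geq4\text{ and }
  \frac{3r-4}{(3r-3)r}\leq x\leq\frac1r\,.
\end{cases}\]
\end{thm}

The difficulty lies in the lower bounds. When the minimum codegree exceeds
$n/(r+1)$, every vertex lies in at most $r$ tight components. Like the proof in
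\cite{GHM}, which is the only earlier one we know, ours divides according to
whether some vertex lies in exactly $r$. Both halves become simpler.

If there is such a vertex, the original proof establishes an inequality for
every two of the classes into which that vertex divides the others, and then
averages. Pairs of classes which the relevant component does not join need a
separate argument. We show that two steps along a tight walk lead to a single
pair of vertices which already gives the bound (Lemma~\ref{many}). This is the
main new idea. Its starting point, the estimate \eqref{own} below, is from
\cite{GHM}.

If there is no such vertex, the original proof applies F\"uredi's theorem on
fractional matchings \cite{Fur81} to an auxiliary multi-hypergraph. In the
exceptional case of that theorem it partitions the vertices according to a dual
projective plane and estimates the codegree of a random pair. We put weights on
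the vertices of $\HH$ itself. The support of an optimal weighting is then the
projective plane, and one double count over its pairs replaces the probabilistic
estimate (Lemma~\ref{few}). The first half of that lemma is the intersecting case
of F\"uredi's theorem in dual form. We prove it in full, but the extreme-point
method used is standard in this area and is not ours; see \cite{Fur81,PP}. The
resulting bound on component sizes is also known for local edge colourings,
by work of Gy\'arf\'as and S\'ark\"ozy \cite{GS08}.

The upper bounds use the construction of \cite{GHM}, with an explicit rule in
place of its balanced edge colourings. Apart from the existence of projective
planes of prime power order, we use no outside results.

\section{Colourings and spanning tight components}\label{sec:basic}
In this section and in Section~\ref{sec:lb}, $\HH$ is a $3$-graph on a set $V$ of
$n\geq3$ vertices, with $\delta=\delta_2(\HH)\geq1$ and $t=\tc(\HH)$. We write
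$N(uv)$ for the set of vertices $z$ such that $uvz$ is an edge.

The edges containing a pair $uv$ all belong to one tight component. Following
Mycroft and \cite{GHM}, we call this component the \emph{colour} of $uv$. The
three pairs in any edge then have the same colour. If $uv$ has colour $c$, we say
that $u$ \emph{sees} $c$ and that $v$ is a \emph{$c$-neighbour} of $u$. The set
$V_c$ of vertices which see $c$ is the vertex set of a tight component, so
$\abs{V_c}\leq t$. Two facts are immediate.
\begin{enumerate}
\item[(F1)] If $uv$ has colour $c$, then every vertex of $N(uv)$ is a
$c$-neighbour of both $u$ and $v$. In particular, a vertex which sees $c$ has at
least $\delta+1$ $c$-neighbours.
\item[(F2)] For each vertex $u$, the sets $V_c$ containing $u$ cover $V$.
\end{enumerate}
These give the first lower bound in Theorem~\ref{main}.

\begin{prop}[Mycroft; see \cite{GHM}]\label{one-third}
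If $\delta\geq\floor{n/3}$, then $t=n$.
\end{prop}
\begin{proof}
Suppose that $t<n$, and fix a vertex $z$. By (F1) and (F2) it sees exactly two
colours, say red and blue. Choose $u$ not seeing red and $v$ not seeing blue.
Then $zu$ is blue, $zv$ is red and $uv$ is neither. By (F1) the sets $N(zu)$,
$N(zv)$, $N(uv)$ and $\{z,u,v\}$ are pairwise disjoint, so $3\delta+3\leq n$, a
contradiction.
\end{proof}

\section{Upper bounds}\label{sec:ub}
Let $k\geq2$. A projective plane of order $k-1$ has $m=k^2-k+1$ points, with $k$
points on each line, $k$ lines through each point, and exactly one line through
any two points. One exists when $k-1$ is a prime power, and also when $k=2$,
where it is a triangle.

\begin{thm}[\cite{GHM}]\label{construct}
If there is a projective plane of order $k-1$, then for every $n$ there is an
$n$-vertex $3$-graph $\HH$ with
\[\delta_2(\HH)\geq\frac{k^2-2k+2}{km}\,n-O(1)\quad\text{and}\quad
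\tc(\HH)\leq\frac km\,n+O(1)\,.\]
\end{thm}
\begin{proof}
Label the lines through each point $p$ as $L_p(a)$, for $a\in\mathbb Z_k$. Split
the $n$ vertices into $km$ \emph{cells} $C_{p,a}$, each of size $n/(km)+O(1)$,
and say that $C_{p,a}$ lies \emph{over} $p$. To a pair of vertices $u\in C_{p,a}$
and $v\in C_{q,b}$ assign the line through $p$ and $q$ if $p\neq q$, and the line
$L_p(a+b)$ if $p=q$. The edges of $\HH$ are the triples whose three pairs are
assigned the same line.

This line does not change along a tight walk. Each tight component therefore
stays within the $k^2$ cells over the points of one line, which gives the bound
on $\tc(\HH)$.

Now let $uv$ be a pair as above, with line $L$. If $p\neq q$, then $N(uv)$
contains the $k(k-2)$ cells over the other points of $L$. Apart from $u$ and $v$,
it also contains the cell $C_{p,a'}$ for which $L_p(a+a')=L$, and the
corresponding cell over $q$. This makes $k^2-2k+2$ cells. If $p=q$, then $N(uv)$
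contains the $k(k-1)\geq k^2-2k+2$ cells over the other points of $L$.
\end{proof}

For $i\geq1$ take $k=r_i-1$. Then $m=r_i^2-3r_i+3$ and $(k^2-2k+2)/(km)=q_i$, so
$f_3(x)\leq k/m$ for every $x\leq q_i$. For $i=0$ the required bound is just
$f_3(x)\leq1$. This proves the upper bounds in Theorem~\ref{main}.

\section{Lower bounds}\label{sec:lb}
We return to the notation of Section~\ref{sec:basic}. Our first lemma shows that,
if each vertex sees at most $k$ colours and all components are small, then $\HH$
can do no better than the construction above in either parameter.

\begin{lem}\label{few}
Let $k\geq2$ and $m=k^2-k+1$. If every vertex sees at most $k$ colours and
$t<n/(k-1)$, then
\[t\geq\frac km\,n\quad\text{and}\quad\delta\leq\frac{k^2-2k+2}{km}\,n\,.\]
\end{lem}
\begin{proof}
Consider the polytope of weightings $w:V\to[0,1]$ such that $w(V_c)\leq1$ for
every colour $c$, where $w(U)=\sum_{u\in U}w(u)$. Choose an extreme point $w$ at
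which $W=w(V)$ is maximal. The constant weighting $1/t$ shows that
$W\geq n/t>k-1$. Let $S$ be the support of $w$, and call a colour $c$ \emph{full}
if $w(V_c)=1$. There are at least $\abs S$ full colours. Otherwise some non-zero
vector supported on $S$ would sum to zero on $V_c$ for every full $c$, and we
could both add and subtract a small multiple of it without leaving the polytope.

For $u\in S$, (F2) gives $W-w(u)\leq k(1-w(u))$, so
\[(k-1)w(u)\leq k-W<1\,.\]
Hence each full colour is seen by at least $k$ vertices of $S$. But there are at
least $\abs S$ full colours, and each vertex of $S$ sees at most $k$ colours, so
all three of these bounds are equalities. That is, there are exactly $\abs S$
full colours, each is seen by exactly $k$ vertices of $S$, and each vertex of $S$
sees exactly $k$ colours, all of them full.

Call the vertices of $S$ \emph{points}, and associate with each full colour $c$
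the \emph{line} $V_c\cap S$. Adding the weights of all the lines gives
$\abs S=kW>k(k-1)$. On the other hand, the $k$ lines through a point cover $S$ by
(F2), so $\abs S\leq1+k(k-1)$. Thus $\abs S=m$ and $t\geq n/W=kn/m$. Equality in
the covering bound also shows that any two points lie on exactly one line. It
follows that any two lines meet: a point outside a line $L$ is joined to the
points of $L$ by $k$ different lines, and these are all the lines through it.

It remains to add up the codegrees of the pairs in $S$. Given $z\in V$, partition
$S\setminus\{z\}$ into at most $k$ parts, according to the colour of the pair
formed with $z$. Each part is contained in a line. Since no two lines are
disjoint, at most one part has size $k$, and the others have size at most $k-1$.
If $u,v\in S$ and $z\in N(uv)$, then $u$ and $v$ lie in the same part. Summing
over $z$, we obtain
\[\binom m2\delta\leq n\left(\binom k2+(k-1)\binom{k-1}2\right)
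=\frac{(k-1)(k^2-2k+2)}2\,n\,.\]
As $\binom m2=mk(k-1)/2$, this is the required bound on $\delta$.
\end{proof}

The second lemma applies when some vertex sees as many colours as (F1) permits.

\begin{lem}\label{many}
Let $r\geq3$ and $\delta>n/(r+1)$. If a vertex $z$ sees exactly $r$ colours, and
$c$ is a colour which $z$ does not see, then
$\abs{V_c}\geq(3r\delta-2n)/(r-2)$.
\end{lem}
\begin{proof}
Partition $V\setminus\{z\}$ into \emph{classes} $A_1,\ldots,A_r$, according to the
colour of the pair formed with $z$, and put $e_i=\abs{A_i}-\delta>0$. If
$u\in A_i$, then by (F1) the set $N(zu)$ lies in $A_i$ and contains no
$c$-neighbour of $u$. Therefore
\begin{equation}\label{own}
\text{each $u\in A_i$ has at most $e_i$ $c$-neighbours in $A_i$.}
\end{equation}
Define $\theta$ by
\[\delta=e_1+\cdots+e_r+(r-2)\theta\,,\quad\text{so that}\quad
\theta=\frac{(r+1)\delta-n+1}{r-2}>0\,.\]
Call a class $A_i$ \emph{heavy} if $\abs{A_i\cap V_c}\geq e_i+\theta$, and call a
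pair \emph{crossing} if it has colour $c$ and its ends lie in different classes.
Since $e_i<\delta$ for each $i$, (F1) and \eqref{own} show that there is a
crossing pair $u_1u_2$.

\begin{clm}
If $uv$ is crossing, then $N(uv)$ meets a heavy class containing neither $u$
nor $v$.
\end{clm}

Indeed, let $u\in A_i$ and $v\in A_j$. The set $N(uv)$ is contained in $V_c$, and
so avoids $z$. By (F1) and \eqref{own}, it has at most $e_i$ vertices in $A_i$ and
at most $e_j$ in $A_j$. It therefore has at least
\[\delta-e_i-e_j=\sum_{l\neq i,j}(e_l+\theta)\]
vertices in the other $r-2$ classes. One of these classes, $A_l$, contains at
least $e_l+\theta>0$ of them, and so is heavy. This proves the claim.

Use the claim to choose $u_3\in N(u_1u_2)$. Then $u_2u_3$ is crossing, and we use
the claim again to choose $u_4\in N(u_2u_3)$. The pair $u_3u_4$ is crossing, and
both its ends lie in heavy classes. By (F1) and \eqref{own}, each of these two
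classes contains at least $\theta$ vertices of $V_c$ outside $N(u_3u_4)$. Hence
\[\abs{V_c}\geq\delta+2\theta=\frac{3r\delta-2n+2}{r-2}\,.\qedhere\]
\end{proof}

\begin{thm}\label{lwrbnd}
If $r\geq3$ is an integer and $\delta>n/(r+1)$, then
\[t\geq\min\left\{\frac{3r\delta-2n}{r-2},\ \frac n{r-2},\ \frac{2n}3\right\}.\]
\end{thm}
\begin{proof}
We assume that $t<n/(r-2)$ and $t<2n/3$, and show that $(r-2)t\geq3r\delta-2n$.
Every vertex sees at most $r$ colours by (F1), and at least $r-1$ by (F2).

Suppose first that some vertex $z$ sees $r$ colours. We have
$\sum_c\abs{V_c}\geq(r-1)n\geq2rn/3>rt$, so there are more than $r$ colours in
all. Thus $z$ misses one of them, and Lemma~\ref{many} gives the result.

Otherwise Lemma~\ref{few} applies with $k=r-1$. In particular $t\geq kn/m$, which
excludes $k=2$ because $t<2n/3$. Using $k\geq3$ and the identity
$(k+1)(k^2-2k+2)=k(m-1)+2$, we get
\[3r\delta-2n\leq\Bigl(m-3+\frac6k\Bigr)\frac nm\leq(m-1)\frac nm
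=(k-1)\frac{kn}m\leq(r-2)t\,.\qedhere\]
\end{proof}

\begin{rem}
Substituting $\delta\geq(1-\eps)n/r$, where $0\leq\eps<1/(r+1)$, recovers the
finite statement \cite[Theorem~11]{GHM}: we have $t\geq(1-3\eps)n/(r-2)$ for
$r\geq4$, and $t\geq\min\{1-3\eps,2/3\}n$ for $r=3$.
\end{rem}

We can now read off the lower bounds in Theorem~\ref{main}. The first is
Proposition~\ref{one-third}. If $r\geq3$ and $\frac1{r+1}<x\leq\frac1r$, then
$xn-O(1)>n/(r+1)$ for large $n$, and $3rx-2\leq1$, so Theorem~\ref{lwrbnd} gives
\begin{equation}\label{final}
f_3(x)\geq\min\left\{\frac{3rx-2}{r-2},\ \frac23\right\}.
\end{equation}
For $r=3$ this contains the second and third bounds, since $\frac5{18}>\frac14$.
For $r\geq4$ the first term in the minimum is at most $\frac12$, and
$\frac{3r-4}{(3r-3)r}>\frac1{r+1}$, so we obtain the fifth bound. Finally, for
$r\geq3$, applying \eqref{final} with $r+1$ in place of $r$ shows that
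$f_3\bigl(\frac1{r+1}\bigr)\geq\frac1{r-1}$, and the fourth bound follows because
$f_3$ is non-decreasing. This completes the proof of Theorem~\ref{main}.

\end{document}
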